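\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short proofs of the dimension formulas for Moran constructions}
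\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of K\"aenm\"aki, Li, and Suomala on Moran constructions in doubling metric spaces: the entropy formula for local dimensions and the formula for the dimensions of the limit set. Both follow from one comparison between balls and basic sets. We also correct the box-counting part of the second theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Moran construction produces a fractal from a tree of nested compact sets whose positions and relative sizes may change at every step. The basic problem is to read the dimensions of the limit set, and of the measures on it, from the data attached to the tree. For the Euclidean theory, see e.g.\ \cite{Moran, FWW, HRWW}, and for its conformal extensions, \cite{RU, MW}.

K\"aenm\"aki, Li, and Suomala \cite{KLS} treated this problem in doubling metric spaces, with no positive lower bound on the contraction ratios. Their paper contains two theorems. The first, \cite[Theorem 4.3]{KLS}, expresses local dimensions by entropy averages. The second, \cite[Theorem 4.6]{KLS}, gives the dimensions of asymptotically spatially symmetric Moran sets. Both depend on a theory of general filtrations. The second also uses an auxiliary symbolic metric, Frostman-type existence theorems for Hausdorff and packing dimension, a lemma on cut sets from \cite{HRWW}, and separate covering and packing estimates.

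This note proves both theorems without these tools. The geometry is contained in one observation: at any given scale, the basic sets that are much lighter than a nearby ball have small total mass. The first theorem then follows by the usual martingale argument. The second follows by checking a sign for an explicit family of product measures. We obtain the formulas for local, Hausdorff, and packing dimensions under the hypotheses of \cite{KLS}, and in fact under slightly weaker ones. The box-counting assertion of \cite[Theorem 4.6]{KLS} is false as printed; we give counterexamples and prove a corrected version. The propositions of \cite{KLS} on $L^q$-dimensions are not considered here.

Section \ref{sec:notation} collects notation and textbook facts. Balls and basic sets are compared in Section \ref{sec:local}, and the two theorems are proved in Section \ref{sec:moran}.

\section{Notation and preliminaries} \label{sec:notation}

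Throughout, $X$ is a complete metric space and $B(x,r)$ is a closed ball. We assume that $X$ is \emph{doubling}: for some $D \in \N$, every ball is covered by $D$ balls of half the radius. Iterating this, we find for each $\lambda>0$ a number $M(\lambda)$ such that
\begin{equation} \label{eq:doubling}
  \text{a ball of radius $2r$ contains at most $M(\lambda)$ points at mutual distances greater than $\lambda r$.}
\end{equation}

Measures are Borel regular outer measures. Those we consider are finite and non-zero, and we normalize them to have mass one. The \emph{local dimensions} $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r \downarrow 0$. We write $\dimh$, $\dimp$, and $\udimb$ for the Hausdorff, packing, and upper box-counting dimensions. Recall that $\dimp(E)$ is the infimum of $\sup_j \udimb(A_j)$ over the countable covers $\{A_j\}$ of $E$.

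The next lemma is standard; see \cite[Proposition 2.3]{Falconer} for the Euclidean case. We recall the argument only to show that it is valid in metric spaces.

\begin{lemma} \label{lem:standard}
Let $\mu$ be a probability measure on a compact set $E \subset X$ and let $s>0$.
\begin{enumerate}
  \item If $A \subset E$, $r_0>0$, and $\mu(B(x,r)) \ge r^s$ for all $x \in A$ and $r<r_0$, then $\udimb(A) \le s$.
  \item If $\ldimloc(\mu,x) \le s$ for all $x \in E$, then $\dimh(E) \le s$. The same holds with $\udimloc$ and $\dimp$.
  \item If $\ldimloc(\mu,x) \ge s$ for $\mu$-almost all $x$, then $\dimh(E) \ge s$. The same holds with $\udimloc$ and $\dimp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at most $r^{-s}$ disjoint balls of radius $r<r_0$ centered in $A$.

(2) Let $t>s$. In the first case, each point of $E$ is the center of arbitrarily small balls with $r^t \le \mu(B(x,r))$, so the $5r$-covering theorem \cite[Theorem 1.2]{Heinonen} gives $\mathcal{H}^t(E) \le 10^t$. In the second, $E$ is a countable union of sets to which (1) applies with exponent $t$.

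(3) Let $0<t<u<s$. In the first case, $\mu(B(x,r)) \le r^t$ for all $r$ below a fixed bound and all $x$ in a set $A$ of positive measure, whence $\mathcal{H}^t(A) \ge \mu(A)>0$. In the second, suppose that $\udimb(A)<t$. For large $k$, the set $A$ is covered by at most $2^{kt}$ sets of diameter at most $2^{-k}$, so $\{x \in A : \mu(B(x,2^{-k})) \le 2^{-ku}\}$ has measure at most $2^{-k(u-t)}$. By the Borel--Cantelli lemma, $\udimloc(\mu,x) \le u$ almost everywhere on $A$. Thus $\mu(A)=0$, and countably many such sets cannot cover $E$.
\end{proof}

We also use the strong law of large numbers for martingale differences \cite[Chapter VII.9, Theorem 3]{Feller}. If $(\FF_n)$ is an increasing sequence of $\sigma$-algebras, $\xi_n$ is $\FF_n$-measurable, and $\sum_n n^{-2}\,\mathbb{E}(\xi_n^2)<\infty$, then almost surely
\begin{equation} \label{eq:lln}
  \sum_{n=1}^N \mathbb{E}(\xi_{n+1} \mid \FF_n) = \sum_{n=1}^{N+1} \xi_n + o(N).
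\end{equation}

\section{Local dimensions via basic sets} \label{sec:local}

We follow the definitions of \cite{KLS}. A \emph{codetree} $\Sigma$ is a set of finite words that contains the empty word $\varnothing$, is closed under taking prefixes, and in which each word $\iii$ has a finite, positive number of one-letter extensions $\jjj$. These are the \emph{offspring} of $\iii$, and we write $\jjj \prec \iii$. Let $\Sigma_n$ be the set of words of length $n$ in $\Sigma$, let $\iii|_n$ be the prefix of $\iii$ of length $n$, and let $\Sigma_\infty$ be the compact space of infinite words whose prefixes all lie in $\Sigma$. A \emph{Moran construction} is a family $\{E_\iii\}_{\iii \in \Sigma}$ of compact subsets of $X$ of positive diameter, the \emph{basic sets}, such that
\begin{itemize}
  \item[(M1)] $E_\jjj \subset E_\iii$ whenever $\jjj \prec \iii$,
  \item[(M2)] $\diam(E_{\iii|_n}) \to 0$ for every $\iii \in \Sigma_\infty$,
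  \item[(M3)] distinct offspring of a word have disjoint basic sets,
  \item[(M4)] for a constant $C_0>0$, every $E_\iii$ contains a ball of radius $C_0\diam(E_\iii)$,
  \item[(M5)] $\log\diam(E_{\iii|_n})/\log\min_{\jjj \prec \iii|_n}\diam(E_\jjj) \to 1$ uniformly in $\iii \in \Sigma_\infty$.
\end{itemize}
Any two basic sets are nested or disjoint. By Dini's theorem, the convergence in (M2) is uniform. Hence scaling the metric preserves (M5), and we assume that $\diam(E_\varnothing)=1$.

The \emph{limit set} is $E = \bigcap_n \bigcup_{\iii \in \Sigma_n} E_\iii$. It is identified with $\Sigma_\infty$ by sending $\iii$ to the only point $x_\iii$ of $\bigcap_n E_{\iii|_n}$. For $x=x_\iii$ we put
\[
  E_n(x) = E_{\iii|_n} \quad\text{and}\quad r_n(x) = \diam(E_n(x)),
\]
and we write $r_n$ when $x$ is understood. The only consequence of (M5) that we need is
\begin{equation} \label{eq:slow}
  \log r_{n+1}(x)/\log r_n(x) \to 1 \quad\text{uniformly in } x \in E.
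\end{equation}

The following proposition is the key step. Its ingredients are classical: the counting of disjoint inner balls goes back to Moran \cite{Moran} and Hutchinson \cite{Hutchinson}, and maximal sets are selected as in the proof of the weak type inequality for the dyadic maximal function. The Borel--Cantelli lemma is used for the same purpose in \cite[Proposition 3.1]{KLS}. The saving comes from comparing each basic set with a ball of its own size. The overlap is then bounded by a constant, and (M5) plays no role.

\begin{proposition} \label{prop:key}
Suppose that $\{E_\iii\}_{\iii \in \Sigma}$ satisfies \textup{(M1)--(M4)} and $\mu$ is a measure on $E$. Then, for $\mu$-almost all $x$ and all sufficiently large $n$ (depending on $x$),
\[
  \mu(B(x,r_n)) \le (\log_2 r_n)^2\,\mu(E_n(x)).
\]
\end{proposition}

\begin{proof}
Fix $k \in \N$ and let $r=2^{-k}$. Call a basic set $Q$ \emph{light} if $r/2<\diam(Q) \le r$ and
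\[
  \mu(Q) < k^{-2}\mu(B(x_Q,r)) \quad\text{for some } x_Q \in Q.
\]
There are finitely many light sets. Let $A_k$ be their union and $\QQ$ the collection of the maximal ones, so that $\QQ$ partitions $A_k$. By (M4), each $Q \in \QQ$ contains a ball $B(z_Q,C_0r/2)$, and so the points $z_Q$ are more than $C_0r/2$ apart. If $y \in B(x_Q,r)$, then $z_Q \in B(y,2r)$. By \eqref{eq:doubling}, no point $y$ belongs to $B(x_Q,r)$ for more than $M=M(C_0/2)$ sets $Q \in \QQ$. Therefore
\[
  \mu(A_k) \le k^{-2}\sum_{Q \in \QQ}\mu(B(x_Q,r)) \le Mk^{-2}.
\]
By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many $A_k$. For such an $x$ and large $n$, choose $k$ with $2^{-k-1}<r_n \le 2^{-k}$. Then $E_n(x)$ is not light, so $\mu(B(x,r_n)) \le k^2\mu(E_n(x))$, and $k \le |\log_2 r_n|$.
\end{proof}

\begin{lemma} \label{lem:local}
If $\mu$ is a measure on the limit set of a Moran construction, then
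\[
  \ldimloc(\mu,x) \le \liminf_{n \to \infty}\frac{\log\mu(E_n(x))}{\log r_n(x)}
  \quad\text{and}\quad
  \udimloc(\mu,x) \le \limsup_{n \to \infty}\frac{\log\mu(E_n(x))}{\log r_n(x)}
\]
for all $x \in E$, with equalities for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
If $r_{n+1} \le r \le r_n<1$, then
\[
  \frac{\log\mu(B(x,r_n))}{\log r_{n+1}} \le \frac{\log\mu(B(x,r))}{\log r} \le \frac{\log\mu(B(x,r_{n+1}))}{\log r_n}.
\]
Thus, by \eqref{eq:slow}, both local dimensions can be computed along the radii $r_n$. The inequalities now follow from $E_n(x) \subset B(x,r_n)$, and the equalities from Proposition \ref{prop:key}.
\end{proof}

The equalities above are \cite[Lemma 4.2]{KLS}. Yang, K\"aenm\"aki, and Wu \cite[Theorem 3.5]{YKW} later proved a version that permits overlaps, using Egorov's theorem and a result on the local dimensions of restricted measures. They assume the finite clustering property, which does not follow from (M1)--(M5). It fails, for instance, on the line when the $k$th step replaces each interval by $k+1$ equally spaced intervals of relative length $1/(2k+2)$.

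\section{Dimension formulas for Moran constructions} \label{sec:moran}

Given a measure $\mu$ on $E$ and words $\jjj \prec \iii$, let
\[
  p_\jjj = \mu(E_\jjj)/\mu(E_\iii) \quad\text{and}\quad c_\jjj = \diam(E_\jjj)/\diam(E_\iii).
\]
In sums involving $p_\jjj$, words whose basic sets have zero measure are omitted. Local entropy averages originate in \cite{LN, HS}; see also \cite{SSS}. The martingale step in the next proof is the one used in \cite{HS, KLS}, and our simplification lies in the proof of Lemma \ref{lem:local}.

\begin{theorem} \label{thm:entropy}
Let $\mu$ be a measure on the limit set of a Moran construction in a complete doubling metric space. Suppose that
\begin{equation} \label{eq:speed}
  \liminf_{n \to \infty} -\tfrac1n\log r_n(x)>0 \quad\text{for $\mu$-almost all } x
\end{equation}
and
\begin{equation} \label{eq:L2}
  \sum_{n=1}^\infty n^{-2}\sum_{\iii \in \Sigma_n}\mu(E_\iii)\bigl((\log p_\iii)^2+(\log c_\iii)^2\bigr)<\infty.
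\end{equation}
Then, for $\mu$-almost all $x_\iii$, the local dimensions $\ldimloc(\mu,x_\iii)$ and $\udimloc(\mu,x_\iii)$ are the lower and upper limits, as $N \to \infty$, of
\begin{equation} \label{eq:quotient}
  \frac{\sum_{n=1}^N\sum_{\jjj \prec \iii|_n}p_\jjj\log p_\jjj}{\sum_{n=1}^N\sum_{\jjj \prec \iii|_n}p_\jjj\log c_\jjj}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 4.3]{KLS}, where \eqref{eq:speed} is required at every point and \eqref{eq:L2} is replaced by
\[
  \sum_{n=1}^\infty n^{-2}\sup_{\iii \in \Sigma_n}\sum_{\jjj \prec \iii}p_\jjj\bigl((\log p_\jjj)^2+(\log c_\iii)^2\bigr)<\infty.
\]
Indeed, bounding the supremum from below by the average with weights $\mu(E_\iii)$ gives \eqref{eq:L2}. The same is true if $c_\iii$ is read as $c_\jjj$ in the last display.

\begin{proof}
Let $\FF_n$ be the $\sigma$-algebra on $E$ generated by the basic sets of level $n$. By \eqref{eq:L2}, we may apply \eqref{eq:lln} to $\xi_n(x_\iii)=\log p_{\iii|_n}$ and to $\xi_n(x_\iii)=\log c_{\iii|_n}$. Its left-hand side is then the numerator or the denominator of \eqref{eq:quotient}, respectively, and the sum on its right-hand side telescopes. Hence, at almost every $x=x_\iii$, the quotient \eqref{eq:quotient} equals
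\[
  \frac{\log\mu(E_{N+1}(x))+o(N)}{\log r_{N+1}+o(N)} = (1+o(1))\frac{\log\mu(E_{N+1}(x))}{\log r_{N+1}}+o(1),
\]
where we used \eqref{eq:speed}. Lemma \ref{lem:local} finishes the proof.
\end{proof}

We come to the limit set itself. Suppose that $\Sigma_n=\prod_{k=1}^n\{1,\ldots,N_k\}$ for all $n$, and that numbers $0<c_{k,i}<1$ are given for $k \in \N$ and $1 \le i \le N_k$. For $\iii=i_1i_2\cdots$, write $w_n(x_\iii)=c_{1,i_1}\cdots c_{n,i_n}$. Since $r_n(x_\iii)=c_{\iii|_1}\cdots c_{\iii|_n}$, the construction is \emph{asymptotically spatially symmetric} in the sense of \cite{KLS} precisely when
\begin{equation} \label{eq:symmetric}
  \log r_n(x)/\log w_n(x) \to 1 \quad\text{for every } x \in E.
\end{equation}
The function
\[
  Z_n(s)=\prod_{k=1}^n\sum_{i=1}^{N_k}c_{k,i}^s
\]
decreases strictly from $Z_n(0) \ge 1$ to zero, so there is a unique $s_n \ge 0$ with $Z_n(s_n)=1$. Let $s_*=\liminf_n s_n$ and $s^*=\limsup_n s_n$.

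\begin{theorem} \label{thm:dimension}
The limit set of an asymptotically spatially symmetric Moran construction in a complete doubling metric space satisfies
\[
  \dimh(E)=s_* \quad\text{and}\quad \dimp(E)=s^*.
\]
If the convergence in \eqref{eq:symmetric} is uniform, then also $\udimb(E)=s^*$.
\end{theorem}

The Euclidean model for this result is due to Hua, Rao, Wen, and Wu \cite{HRWW}. The measures in the proof are familiar; Rempe-Gillen and Urba\'nski \cite[Section 3]{RU}, for example, use their conformal analogues to bound the Hausdorff dimension from below. Here they give all the bounds, both upper and lower.

\begin{proof}
For $s>0$, let $\mu_s$ be the product measure on $E$ under which the $k$th letter equals $i$ with probability $c_{k,i}^s/\sum_j c_{k,j}^s$. Then $\mu_s(E_n(x))=w_n(x)^s/Z_n(s)$. Consequently, for every $x \in E$,
\begin{equation} \label{eq:sign}
  \frac{\log\mu_s(E_n(x))}{\log w_n(x)}-s = \frac{\log Z_n(s)}{|\log w_n(x)|} \quad\text{has the same sign as } s_n-s.
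\end{equation}
By \eqref{eq:symmetric}, we may replace $r_n$ by $w_n$ in Lemma \ref{lem:local}. That lemma and \eqref{eq:sign} give
\begin{align*}
  \ldimloc(\mu_s,\cdot) &\ge s \ \text{ $\mu_s$-a.e.\ if } s<s_*, &
  \ldimloc(\mu_s,\cdot) &\le s \ \text{ on $E$ if } s>s_*, \\
  \udimloc(\mu_s,\cdot) &\ge s \ \text{ $\mu_s$-a.e.\ if } s<s^*, &
  \udimloc(\mu_s,\cdot) &\le s \ \text{ on $E$ if } s>s^*.
\end{align*}
By Lemma \ref{lem:standard}, the first row yields $\dimh(E)=s_*$ and the second $\dimp(E)=s^*$.

Suppose now that \eqref{eq:symmetric} is uniform, and let $s^*<s<t$. By \eqref{eq:sign}, \eqref{eq:symmetric}, and \eqref{eq:slow}, there is $n_0$ such that $\mu_s(E_n(x)) \ge w_n(x)^s \ge r_{n-1}(x)^t$ for all $n>n_0$ and $x \in E$. If $r<\min_{\iii \in \Sigma_{n_0}}\diam(E_\iii)$, then the first $n$ with $r_n(x) \le r$ exceeds $n_0$, and so
\[
  \mu_s(B(x,r)) \ge \mu_s(E_n(x)) \ge r_{n-1}(x)^t \ge r^t.
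\]
Lemma \ref{lem:standard}(1) gives $\udimb(E) \le t$. Hence $s^*=\dimp(E) \le \udimb(E) \le s^*$.
\end{proof}

In \cite[Theorem 4.6]{KLS}, the box-counting dimension is asserted to equal $s^*$ under \eqref{eq:symmetric} alone. The following examples show that one has to take the upper dimension and that the uniformity cannot be dropped. Uniformity does hold for spatially symmetric constructions, where $r_n=w_n$, and for the constructions in \cite[Example 4.1]{KLS}.

\begin{example}
Let $X=\R$, $E_\varnothing=[0,1]$, and $N_k=2$ for all $k$. Place the two offspring of each interval at its two ends. Any choice of ratios $c_\jjj \in \{\frac13,\frac19\}$ then defines a Moran construction.

(1) Let all words of length $k$ have the same ratio $c_{k,1}=c_{k,2}$, equal to $\frac13$ and $\frac19$ on alternate blocks $m!<k \le (m+1)!$. Then $s_*=\log 2/\log 9$ and $s^*=2s_*$. Level $n$ covers $E$ by $2^n$ intervals of length $2^{-n/s_n}$, so the lower box-counting dimension is at most $s_*<s^*$.

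(2) Let $c_\jjj=\frac13$ if, for some $m$, the word $\jjj$ begins with $1^{m-1}2$ and its length lies in $(m,m^2]$. Let $c_\jjj=\frac19$ otherwise. The ratio $\frac13$ occurs only finitely often along each infinite word. Thus \eqref{eq:symmetric} holds with $c_{k,i} \equiv \frac19$, and $s^*=\log 2/\log 9$. However, the words of length $m^2$ beginning with $1^{m-1}2$ give $2^{m^2-m}$ disjoint intervals of length $3^{-m^2-m}$ whose left endpoints lie in $E$. Therefore $\udimb(E) \ge \log 2/\log 3>s^*$.
\end{example}

\begin{remark}
(1) The uniformity in \eqref{eq:slow} was used only for the box-counting dimension. Lemma \ref{lem:local}, Theorem \ref{thm:entropy}, and the Hausdorff and packing formulas remain true if (M5) is replaced by the pointwise condition $\log r_{n+1}(x)/\log r_n(x) \to 1$. A similar observation, under finite clustering, is made in \cite{YKW}.

(2) In \cite[Remark 4.8]{KLS}, a proof through measures is considered unsuitable because no natural Gibbs measure detects the dimension. The proof above does not need such a measure. The dimensions of $\mu_s$ are never computed, and \eqref{eq:sign} only decides on which side of $s$ they lie.
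\end{remark}

\begin{thebibliography}{99}

\bibitem{Falconer}
K.~Falconer.
\emph{Techniques in Fractal Geometry}.
Wiley, Chichester, 1997.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Second edition, Wiley, New York, 1971.

\bibitem{FWW}
D.-J. Feng, Z.-Y. Wen, and J.~Wu.
Some dimensional results for homogeneous Moran sets.
\emph{Sci. China Ser. A}, 40:475--482, 1997.

\bibitem{Heinonen}
J.~Heinonen.
\emph{Lectures on Analysis on Metric Spaces}.
Springer, New York, 2001.

\bibitem{HS}
M.~Hochman and P.~Shmerkin.
Local entropy averages and projections of fractal measures.
\emph{Ann. of Math. (2)}, 175:1001--1059, 2012.

\bibitem{HRWW}
S.~Hua, H.~Rao, Z.-Y. Wen, and J.~Wu.
On the structures and dimensions of Moran sets.
\emph{Sci. China Ser. A}, 43:836--852, 2000.

\bibitem{Hutchinson}
J.~E. Hutchinson.
Fractals and self-similarity.
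\emph{Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{KLS}
A.~K\"aenm\"aki, B.~Li, and V.~Suomala.
Local dimensions in Moran constructions.
arXiv:1504.05354, 2015. Statements and numbering refer to this version.

\bibitem{LN}
J.~G. Llorente and A.~Nicolau.
Regularity properties of measures, entropy and the law of the iterated logarithm.
\emph{Proc. London Math. Soc. (3)}, 89:485--524, 2004.

\bibitem{MW}
J.~J. Miao and T.~Wang.
Dimensions and dimension spectra of non-autonomous iterated function systems.
arXiv:2508.20632, 2025.

\bibitem{Moran}
P.~A.~P. Moran.
Additive functions of intervals and Hausdorff measure.
\emph{Proc. Cambridge Philos. Soc.}, 42:15--23, 1946.

\bibitem{RU}
L.~Rempe-Gillen and M.~Urba\'nski.
Non-autonomous conformal iterated function systems and Moran-set constructions.
\emph{Trans. Amer. Math. Soc.}, 368:1979--2017, 2016.

\bibitem{SSS}
T.~Sahlsten, P.~Shmerkin, and V.~Suomala.
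Dimension, entropy, and the local distribution of measures.
\emph{J. Lond. Math. Soc. (2)}, 87:247--268, 2013.

\bibitem{YKW}
J.~Yang, A.~K\"aenm\"aki, and M.~Wu.
A note on correlation and local dimensions.
arXiv:1511.08191, 2015.

\end{thebibliography}

\end{document}
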